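\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ce}{\mathbb{C}^{\times}_{\epsilon}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Geo}{\mathfrak{Geo}}
\newcommand{\Alg}{\mathfrak{Alg}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
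\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sa}{\mathsf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Bundle Gerbes and the Classification of\\ WZW Orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientifold of a Wess-Zumino-Witten model can be specified geometrically,
by a bundle gerbe with Jandl structure, or algebraically, by a Frobenius
algebra with reversion in a modular category. We prove that for every compact
simple Lie group the two descriptions are equivalent at all but finitely many
levels. In particular, every algebraic orientifold of large level comes from a
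Jandl gerbe, unique up to equivalence. Without assuming the level to be large,
we identify the obstruction classes of the two approaches and, for the
orientifolds based on inversion, their D-branes and Chan-Paton groups.
\end{abstract}

\section{Introduction}

Wess-Zumino-Witten (WZW) models have two descriptions that look quite
different. The first is Lagrangian. The target is a quotient $G/Z$ of a compact
simple simply connected Lie group by a central subgroup, and the Wess-Zumino
amplitude is the holonomy of a bundle gerbe of level $k$ over it
\cite{Murray,FGK,GR}. On unoriented worldsheets the gerbe must carry a Jandl
structure \cite{SSW}. Gaw\k{e}dzki, Suszek and Waldorf classified these
structures for the involutions $g\mapsto\zeta g^{-1}$, with $\zeta$ central
\cite{GSW1}. In \cite{GSW2} they developed the general theory of
twisted-equivariant gerbes, of their modules and descent, and of their
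holonomy.

The second description starts from the modular category $\cC$ of level $k$
representations of the current algebra. By the work of Fuchs, Runkel and
Schweigert, a full conformal field theory is specified by a Frobenius algebra in
$\cC$, or by its category of modules \cite{FRS1}, and an orientifold by a
reversion of that algebra \cite{FRS2}. No target space appears. Simple currents
supply a large family of examples \cite{FHSSW,BH,FRS3}.

A comparison of the two descriptions of orientifolds is announced at the end of
\cite{GSW2}, and the parallel between the underlying 2-categories is pointed
out in \cite{Waldorf}. There are two questions. Do gerbes and simple currents
produce the same orientifolds, with the same D-branes? And are there algebraic
orientifolds that have no Lagrangian description? On the first question, the
numbers of orientifolds were compared in \cite{SSW,GSW1}, the location of the
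orientifold planes was read off from crosscap states in \cite{HSS}, and the
branes of oriented models were treated in \cite{Gaw}. On the second, we know of
general results only in the oriented case. The exceptional $SU(2)$ theories at
levels $10$, $16$ and $28$ \cite{CIZ,Ostrik} show that some levels must be
excluded. Gannon proved that at large level all extensions of the chiral algebra
are by simple currents \cite{Gannon}, and Edie-Michell and Gannon classified
the oriented theories of $SU(N)$ at large level \cite{EMG}.

We answer both questions. For every $G$ we construct a functor from geometric
backgrounds to algebraic theories that is compatible with orientation reversal,
and we prove that it is an equivalence of 2-groupoids when $k$ is large. Thus
the oriented theories, their symmetries and their orientifolds are all accounted
for by gerbes. For this statement one has to allow the right-moving currents to
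be twisted by a diagram automorphism $\sigma$, which adds the involutions
$g\mapsto\zeta\sigma(g)^{-1}$ to those of \cite{GSW1}. The precise result is
Theorem \ref{main} in Section \ref{sec:setup}.

On both sides the orientifolds are governed by a class in the third cohomology
of a finite group with twisted coefficients. For gerbes it is the obstruction
class of \cite{GSW1,GSW2}. We show in Section \ref{sec:obstr} that the two
classes coincide, by evaluating them on lens spaces and on copies of
$\RP^2\times S^1$. The latter values are relative signs of orientifold planes on
one side, and eigenvalues of worldsheet parity on bulk fields on the other. The
necessary facts about bulk fields are collected in Section \ref{sec:bulk}.
Section \ref{sec:branes} extends the comparison to D-branes, by computing the
holonomy of a projective plane inside each invariant conjugacy class.

Sections \ref{sec:rigid} and \ref{sec:complete} show that at large level there
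is nothing else. We use Gannon's theorem, and we adapt to roots of unity an
argument that Neshveyev and Tuset gave for generic quantum groups \cite{NT}. An
averaging procedure of the kind known for braided module categories \cite{DN}
then produces a point-like brane, which determines the theory. The Conclusions
list what remains open.

\section{Backgrounds and Theories}
\label{sec:setup}

We define the two 2-groupoids in Sections \ref{sec:geo} and \ref{sec:alg}, state
the result in Section \ref{sec:main}, and reduce it to statements about simply
connected targets in Section \ref{sec:quot}. The following conventions apply
throughout.
\begin{itemize}
\item $G$ is compact, simple and simply connected, with center $Z(G)$. The
Cartan subalgebra is identified with its dual by the invariant form for which
long roots have $(\alpha,\alpha)=2$. The exponential map is normalized to have
the coroot lattice $Q^\vee$ as its kernel. The root lattice is $Q$.
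\item $\ell(\lambda)$ is the inner product of $\lambda$ with the highest root,
and $P_k$ is the set of dominant weights with $\ell(\lambda)\le k$. We write
$\lambda^*=-w_0\lambda$.
\item For $z\in Z(G)$, $p_z$ is the vertex of the fundamental alcove with
$\exp p_z=z$, and $b(z,z'):=\e^{2\pi\im k(p_z,p_{z'})}$.
\item The level $k$ is a positive integer. We exclude $E_8$ at level $2$, which
has a simple current not coming from the center \cite{Fuchs}.
\end{itemize}

\subsection{The 2-Groupoid of Backgrounds}
\label{sec:geo}

All gerbes carry connections. Let $H$ be the bi-invariant 3-form on $G$ of
period $2\pi k$, and $\cG_k$ the gerbe of curvature $H$, which is unique up to
isomorphism. For a diagram automorphism $\sigma$, let $G_\sigma$ be the manifold
$G$ with the action $(h_1,h_2)\cdot g=h_1g\,\sigma(h_2)^{-1}$ of $G\times G$.

\begin{definition}
A \emph{background} is a $G\times G$-space $X=G_\sigma/Z$, with $Z\subset Z(G)$,
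together with a gerbe $\cG$ over $X$ of curvature $H$. An \emph{even
isomorphism} $(X,\cG)\to(X',\cG')$ is an equivariant diffeomorphism $f$ with a
1-isomorphism $\cG\to f^*\cG'$. An \emph{odd isomorphism} is a diffeomorphism
$f$ that is equivariant up to the exchange of the two factors of $G\times G$,
with a 1-isomorphism $\cG^*\to f^*\cG'$.
\end{definition}

As 2-morphisms we take non-zero complex multiples of 2-isomorphisms of gerbes.
This defines a 2-groupoid $\Geo_k$ with $\Z_2$-graded 1-morphisms. An action of
an orientifold group $(\Gamma,\epsilon)$ on a background, in which $\gamma$ acts
with degree $\epsilon(\gamma)$, is a twisted-equivariant structure in the sense
of \cite{GSW2}. An odd action of $\Z_2$ is a Jandl structure, and we then speak
of a \emph{geometric orientifold}.

The even automorphisms of $(G_\sigma,\cG_k)$ cover the central translations. Odd
ones exist if and only if $\sigma^2=1$, and cover the maps
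$\Omega_\zeta(g)=\zeta\sigma(g)^{-1}$ with $\zeta\in Z(G)$.

For $\sigma=1$ we shall also consider branes. Each conjugacy class $C$ carries a
standard invariant 2-form $\omega_C$ with $\mathrm d\omega_C=H|_C$. A
\emph{symmetric brane} is a finite family of gerbe modules
$\cG|_C\to\mathcal I_{\omega_C}$ whose vector bundles have scalar curvature.
With parallel module maps as morphisms, these form a linear category
$\Br(X,\cG)$. Even isomorphisms act on it covariantly and odd ones
contravariantly. The category $\Br(G,\cG_k)$ is semisimple. Its simple objects
are modules $\mathcal E_\lambda$ of rank one on the classes $C_\lambda$ of
$\exp(\lambda/k)$, one for each $\lambda\in P_k$ \cite{Gaw}.

\subsection{The 2-Groupoid of Theories}
\label{sec:alg}

Let $\cC$ be the modular category of $G$ at level $k$. We realize it as the
semisimple quotient of the category of tilting modules of $U_q(\mathfrak g)$ at
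the appropriate root of unity \cite{BK}. Its simple objects $V_\lambda$,
$\lambda\in P_k$, have dimensions $d_\lambda>0$. The braiding is $c$ and the
twist is $\theta$, with $\theta_{V_\lambda}=\e^{2\pi\im h_\lambda}$. In a multiple
tensor product, $c_i$ denotes the braiding of the factors $i$ and $i+1$. The
invertible objects are the simple currents $J_z=V_{kp_z}$. Both the twist and
the self-braiding of $J_z$ equal $\e^{\pi\im k(p_z,p_z)}$.

A \emph{theory} is an indecomposable finite semisimple module category $\cM$
over $\cC$. Its internal hom objects are defined by
$\Hom(X,[m,n])=\Hom(X\otimes m,n)$. For $f:X\to[n,n']$ and $g:Y\to[m,n]$ we
write $f*g:X\otimes Y\to[m,n']$ for the composite. A module functor $F$ amounts
to a map on objects and unital morphisms $F:[m,n]\to[Fm,Fn]$ with
$F(f*g)=Ff*Fg$. We call such functors even.

\begin{definition}
An \emph{odd functor} $D$ consists of a map on objects and unital morphisms
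$D:[m,n]\to[Dn,Dm]$ such that
\begin{equation}\label{odd}
D(f*g)=(Dg*Df)\circ c_{X,Y}.
\end{equation}
The composite of two odd functors $D,D'$ is the even functor that acts on
internal homs by $\theta^{-1}D'D$.
\end{definition}

Theories, even and odd equivalences, and isomorphisms natural with respect to
the internal homs form a graded 2-groupoid $\Alg_k$. An \emph{algebraic
orientifold} is a theory with an odd action of $\Z_2$. Explicitly, this is an
odd equivalence $D$ with a natural isomorphism $\iota:\mathrm{id}\to D\circ D$
such that $D(\iota_m)\iota_{Dm}=1$. If $m$ has a symmetric isomorphism
$m\cong Dm$, as $n\oplus Dn$ always does, then $D$ is an anti-automorphism of
the algebra $[m,m]$ with square $\theta$. This is a reversion in the sense of
\cite{FRS2}. Conversely, a reversion extends to the category of modules. So
algebraic orientifolds are the Morita classes of simple algebras with reversion.

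For $X\in\cC$, the functor $m\mapsto X\otimes m$ is a module functor in two
ways, by means of $c_{X,Y}$ or of $c_{Y,X}^{-1}$. This gives tensor functors
$\alpha^\pm:\cC\to\End_\cC(\cM)$. By \cite{ENO}, each diagram automorphism
$\sigma$ determines a theory $\cM_\sigma$ for which both $\alpha^\pm$ are
equivalences and $\alpha^+\cong\alpha^-\circ\sigma$. We have $\cM_1=\cC$. The
opposite of $\cM_\sigma$ is its inverse $\cM_{\sigma^{-1}}$ for the relative
tensor product, so there is an odd equivalence $\cM_\sigma\to\cM_{\sigma^{-1}}$.
The even automorphisms of $\cM_\sigma$ are the functors $\alpha^-(J_z)$.

\subsection{The Correspondence}
\label{sec:main}

\begin{theorem}\label{main}
There is a degree-preserving functor $\qq:\Geo_k\to\Alg_k$ with the following
properties.
\begin{itemize}
\item[(a)] $\qq(G_\sigma/Z,\cG)$ is the category of modules in $\cM_\sigma$ over
an algebra $\bigoplus_{z\in Z}J_z$.
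\item[(b)] For $\sigma=1$ there are equivalences of linear categories
$\Br(X,\cG)\simeq\qq(X,\cG)$, natural with respect to even and odd isomorphisms.
\item[(c)] There is a number $k_0(G)$ such that $\qq$ is an equivalence of
2-groupoids for all $k\ge k_0(G)$.
\end{itemize}
\end{theorem}

An equivalence of graded 2-groupoids identifies the actions of every orientifold
group. For $\Z_2$ we obtain

\begin{corollary}\label{cor}
For $k\ge k_0(G)$ the functor $\qq$ induces a bijection
\[
\left\{\begin{array}{c}\text{equivalence classes of}\\
\text{geometric orientifolds}\end{array}\right\}
\ \xrightarrow{\ \cong\ }\
\left\{\begin{array}{c}\text{equivalence classes of}\\
\text{algebraic orientifolds}\end{array}\right\}.
\]
\end{corollary}

By (b), the symmetric Jandl modules of an orientifold with $\sigma=1$ correspond
to the objects of its theory equipped with a symmetric isomorphism $m\cong Dm$.
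In particular, corresponding branes have the same Chan-Paton group, be it
unitary, orthogonal or symplectic.

\subsection{Quotients}
\label{sec:quot}

Let $\mathfrak G^{\rm geo}\subset\Geo_k$ be formed by the backgrounds
$(G_\sigma,\cG_k)$. Let $\mathfrak G^{\rm alg}$ be formed by the theories
$\cM_\sigma$, their even automorphisms and the odd equivalences
$\cM_\sigma\to\cM_{\sigma^{-1}}$. We write $\mathfrak G$ for either one.

The automorphisms of the object labelled $\sigma$ form a 2-group
$\mathfrak G_\sigma$. Its group $\Gamma_\sigma$ of isomorphism classes is finite
and has even part $Z(G)$. The 2-automorphisms are scalars, which odd elements
invert. So $\mathfrak G_\sigma$ is classified by a class in
$H^3(\Gamma_\sigma,\Ce)$. A \emph{splitting} over a subgroup
$\Gamma\subset\Gamma_\sigma$ is a monoidal section
$\Gamma\to\mathfrak G_\sigma$. Splittings exist if and only if the class vanishes
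on $\Gamma$, and their isomorphism classes then form a torsor under
$H^2(\Gamma,\Ce)$.

Define a graded 2-groupoid $\Quot(\mathfrak G)$ as follows. An object is a
triple $(\sigma,Z,s)$, where $s$ is a splitting over $Z\subset Z(G)$. A
1-morphism to $(\sigma',Z',s')$ is a 1-morphism $\gamma$ of $\mathfrak G$ with an
isomorphism $\gamma s\gamma^{-1}\cong s'$. A 2-morphism from $\gamma$ to
$\gamma'$ is an element $z\in Z'$ with a compatible isomorphism
$s'(z)\gamma\cong\gamma'$. Taking the quotient by $Z$ gives functors
\begin{equation}\label{quot}
\Quot(\mathfrak G^{\rm geo})\to\Geo_k
\quad\text{and}\quad
\Quot(\mathfrak G^{\rm alg})\to\Alg_k .
\end{equation}
The first is descent of gerbes. For the second, $s$ makes
$\bigoplus_{z\in Z}\alpha^-(J_z)$ a monad on $\cM_\sigma$, and we take its
modules. The quotient map is the free module functor. In both settings, a
\emph{covering} is a quotient map followed by an even or odd isomorphism.

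\begin{lemma}\label{lem:quot}
A functor \eqref{quot} is an equivalence if every object has a covering, and if
for any two coverings $\Phi,\Phi'$ of one object there is a 1-morphism $\gamma$
of $\mathfrak G$ with $\Phi'\gamma\cong\Phi$.
\end{lemma}

\begin{proof}
The first condition gives essential surjectivity. Let $\Phi,\Phi'$ be the
quotient maps of $(\sigma,Z,s)$ and $(\sigma',Z',s')$. Their automorphisms are
scalars. The pairs $(\gamma,\ \Phi\gamma\cong\Phi)$, which are the deck
transformations of $\Phi$, form the group $Z$ and map to $\mathfrak G_\sigma$ by
$s$. Given an isomorphism $\Psi$ between the two quotients, the pairs
$(\gamma,\ \Phi'\gamma\cong\Psi\Phi)$ form a non-empty torsor under $Z'$. Each of
them conjugates the deck transformations of $\Phi$ to those of $\Phi'$, and
descends to $\Psi$ by the universal property of the quotient. This inverts the
functor on morphisms.
\end{proof}

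The conditions hold in $\Geo_k$, by the descent theorem of \cite{GSW2} and
because $G$ is 2-connected. Therefore \emph{every equivalence
$\mathfrak G^{\rm geo}\simeq\mathfrak G^{\rm alg}$ that preserves $\sigma$, the
degree and the elements of $Z(G)$ defines a functor $\qq$ with property
{\rm(a)}}. To prove (c) we shall verify the conditions of Lemma \ref{lem:quot}
in $\Alg_k$.

\section{Bulk Fields and Worldsheet Parity}
\label{sec:bulk}

In this section we describe the action of odd equivalences on bulk fields. It
will give us access to $\mathfrak G^{\rm alg}$ without an explicit model of
$\cM_\sigma$.

The space of \emph{bulk fields} of type $(U,V)$ of a theory $\cM$ is
$B(U,V):=\Hom(\alpha^+(U)\alpha^-(V),\mathrm{id})$. Its elements are the families
$\phi_m:U\otimes V\to[m,m]$ such that, for all $h:Y\to[m,n]$,
\begin{equation}\label{central}
(\phi_n*h)\,c_2=(h*\phi_m)\,c_1\qquad\text{on }U\otimes Y\otimes V.
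\end{equation}
The product of $\phi\in B(U,V)$ and $\phi'\in B(U',V')$ is
$\phi\phi':=(\phi*\phi')c_2\in B(U\otimes U',V\otimes V')$. Equation
\eqref{central} with $h=\phi'_m$ gives
\begin{equation}\label{comm}
\phi\phi'=(\phi'\phi)\,c_1c_3^{-1}.
\end{equation}
If $\phi$ and $\phi'$ are non-degenerate as pairings in $\End_\cC(\cM)$, then so
is $\phi\phi'$.

An even equivalence acts on bulk fields by $(F_*\phi)_{Fm}=F\phi_m$. For an odd
equivalence we put
\[
(D_*\phi)_{Dm}:=D\phi_m\circ t_{U,V},\qquad
t_{U,V}:=c_{U,V}^{-1}(1\otimes\theta_U^{-1}):V\otimes U\to U\otimes V.
\]
Let $\eta^X_m:X\to[m,X\otimes m]$ correspond to the identity. The functor
$F=\alpha^-(X)$ acts on $h:Y\to[m,n]$ by the rule
\begin{equation}\label{eta}
Fh*\eta^X_m=(\eta^X_n*h)\,c_{Y,X}.
\end{equation}

\begin{lemma}\label{lem:action}
\begin{itemize}
\item[(a)] $D_*$ maps $B(U,V)$ to $B(V,U)$, naturally in $U$ and $V$. The actions
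of even and odd equivalences are compatible with composition.
\item[(b)] $D_*(\phi\phi')=(D_*\phi)(D_*\phi')$.
\item[(c)] For simple $V$, the equivalence $\alpha^-(J_z)$ acts on $B(U,V)$ by
the scalar $c_{J_z,V}c_{V,J_z}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Applying $D$ to \eqref{central} gives
$(Dh*D\phi_n)c_1c_2^2=(D\phi_m*Dh)c_2c_1^2$. We compose with the inverse of
$c_1c_2c_1=c_2c_1c_2$ and obtain
$(Dh*D\phi_n)c_2^{-1}c_1=(D\phi_m*Dh)c_1^{-1}c_2$. This is \eqref{central} for
$D_*\phi$. The statement on composition follows from
$t_{U,V}t_{V,U}=\theta_{U\otimes V}^{-1}$.

(b) Put $\psi=D_*\phi$ and $\psi'=D_*\phi'$. Let $e=c_2c_1c_3c_2$ be the braiding
of two pairs of strands, so that $\Delta=c_1c_3e$ is the half twist on four
strands. By \eqref{odd},
\[
D_*(\phi\phi')=(\psi'*\psi)\,c_1c_3\,e\,c_2\,e^{-1}c_3^{-2}.
\]
Here $c_3^{-2}$ comes from $\theta^{-1}_{U\otimes U'}$, and the twists of the
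single strands have cancelled. The braid equals
$\Delta c_2\Delta^{-1}c_1c_3^{-1}=c_2c_1c_3^{-1}$. So the right-hand side is
$(\psi'\psi)c_1c_3^{-1}$, which is $\psi\psi'$ by \eqref{comm}.

(c) Compare \eqref{eta} for $X=J_z$ and $h=\phi_m$ with \eqref{central} for
$h=\eta^{J_z}_m$. They differ only in the crossing of $J_z$ with $V$.
\end{proof}

Let $D$ be an odd automorphism of $\cM$. To $f:Y\otimes n\to D(X\otimes m)$ we
assign
\[
\widehat f:=D\eta^X_m*f*\eta^Y_n:\ X\otimes Y\to[n,Dm].
\]
This is a bijection, because $D\eta^X_m$ identifies $D(X\otimes m)$ with
$X^*\otimes Dm$. If $(D,\iota)$ is an orientifold, then $f$ has the transpose
$f^{\mathsf T}=Df\circ\iota_{X\otimes m}:X\otimes m\to D(Y\otimes n)$.

\begin{lemma}\label{lem:forms}
\begin{itemize}
\item[(a)] A family $f_m:Y\otimes Dm\to D(X\otimes m)$ is a natural
transformation $\alpha^-(Y)D\to D\alpha^-(X)$ if and only if the $\widehat f_m$
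form a bulk field of type $(X,Y)$.
\item[(b)] $\widehat{f^{\mathsf T}}=(D\widehat f*\iota_m)\circ t_{X,Y}$.
\item[(c)] Let $(D,\iota)$ be an orientifold and suppose that $F=\alpha^-(J_z)$
commutes with $D$ up to isomorphism. Then $B(J_z,J_z)$ is a line. If $D_*$ acts
on it by $\chi$, then the conjugate of $(D,\iota)$ by $F$ is isomorphic to
$(D,\chi\iota)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F=\alpha^-(X)$, $F'=\alpha^-(Y)$ and $h:W\to[m,n]$. Applying $D$ to
\eqref{eta} gives $D\eta^X_m*DFh=(Dh*D\eta^X_n)c_{X,W}$. With \eqref{eta} for
$F'$, we find on $X\otimes W\otimes Y$
\begin{align*}
(\widehat f_m*Dh)c_2&=D\eta^X_m*(f_m*F'Dh)*\eta^Y_{Dn},\\
(Dh*\widehat f_n)c_1&=D\eta^X_m*(DFh*f_n)*\eta^Y_{Dn}.
\end{align*}
Equality of the left-hand sides is \eqref{central}, and equality of the two
brackets is naturality.

(b) By \eqref{odd}, $D\widehat f=(D\eta^Y_n*Df*DD\eta^X_m)c_{X,Y}$. The
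naturality of $\iota$ says that
$DD\eta^X_m*\iota_m=(\iota_{X\otimes m}*\eta^X_m)\theta_X$. Hence
$D\widehat f*\iota_m=\widehat{f^{\mathsf T}}(1\otimes\theta_X)c_{X,Y}$.

(c) By (a), $B(J_z,J_z)$ is spanned by the field $\phi$ of an isomorphism
$f:FD\to DF$. This isomorphism identifies the conjugate orientifold with
$(D,\chi\iota)$, where $f_m^{\mathsf T}=\chi\,f_{Dm}\circ F\iota_m$. By (b), the
last equation reads $D_*\phi=\chi\phi$.
\end{proof}

\section{Obstruction Classes}
\label{sec:obstr}

We now construct the functor $\qq$, by proving the following theorem.

\begin{theorem}\label{thm:obstr}
For every $\sigma$ there is a degree-preserving isomorphism
$\Gamma^{\rm geo}_\sigma\cong\Gamma^{\rm alg}_\sigma$, equal to the identity on
$Z(G)$, that identifies the classes of the two 2-groups in
$H^3(\Gamma_\sigma,\Ce)$. Consequently
$\mathfrak G^{\rm geo}\simeq\mathfrak G^{\rm alg}$.
\end{theorem}

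\subsection{Invariants of a Class}

We have $H^3(\Z_2,\Ce)=0$ and $H^2(\Z_2,\Ce)=\{\pm1\}$. So there are exactly two
splittings over each odd involution $\Omega$. If an even element $z$ commutes
with $\Omega$, conjugation by $z$ either fixes or exchanges them, and we put
$\chi_\Omega(z)=1$ or $-1$ accordingly. This sign is the slant product of the
class of the 2-group with $z$. Equivalently, it is the value of the class on
$\RP^2\times S^1$ with holonomies $\Omega$ and $z$. It is multiplicative in $z$
and in the class.

\begin{lemma}\label{lem:detect}
Let $Z$ be cyclic or $\Z_2\times\Z_2$, and let
$\Gamma=Z\rtimes\langle\Omega\rangle$, where the odd involution $\Omega$ acts by
$\tau$. A class in $H^3(\Gamma,\Ce)$ is determined by its restrictions to the
cyclic subgroups of $Z$ and by the characters $\chi_{\Omega'}$ of all odd
involutions $\Omega'$. The single character $\chi_\Omega$ suffices unless
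$Z=\Z_2\times\Z_2$ and $\tau=1$.
\end{lemma}

\begin{proof}
Let $F^\bullet$ be the Hochschild-Serre filtration. For these groups
$H^3(Z,\C^\times)$ is detected on cyclic subgroups, so we only have to detect
$F^1$. Since $H^3(\Z_2,\Ce)=0$, the group $F^2$ is a subquotient of
\[
H^2(\Z_2,\Hom(Z,\Ce))=
\{\psi\mid\psi\circ\tau=\psi^{-1}\}\,/\,\{\psi/(\psi\circ\tau)\}.
\]
For a class represented by $\psi$, the character $\chi_\Omega$ is the
restriction of $\psi$ to $Z^\tau$. A character trivial on $Z^\tau$ factors
through $1-\tau$, so $\chi_\Omega$ is injective on $F^2$.

The quotient $F^1/F^2$ embeds into $H^1(\Z_2,H^2(Z,\Ce))$. It vanishes for cyclic
$Z$ and has order at most two otherwise. In the latter case let $w$ be the degree
and $x,y$ be coordinates on $Z$, regarded as cohomology classes modulo $2$. If
$\tau=1$, the class $(-1)^{wxy}\in F^1$ has trivial $\chi_\Omega$, and non-trivial
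$\chi_{\zeta\Omega}$ for $\zeta\ne1$. So it generates $F^1/F^2$, and all of $F^1$
is detected. If $\tau\ne1$, then $\Gamma$ is dihedral of order $8$ and $F^2=0$.
Let $w_2$ be the second Stiefel-Whitney class of its two-dimensional
representation. On $Z^\tau\times\langle\Omega\rangle$ it restricts to $u(u+w)$,
where $u$ is the coordinate on $Z^\tau$. So $(-1)^{ww_2}\in F^1$ has non-trivial
$\chi_\Omega$.
\end{proof}

If $\sigma^2\ne1$, then $\Gamma_\sigma=Z(G)$ and the cyclic subgroups suffice.
Theorem \ref{thm:obstr} therefore follows from the next statement, in which
$\tau:=-w_0\sigma$. On the center, $\tau(z)=\sigma(z)^{-1}$.

\begin{proposition}\label{prop:inv}
Both $\mathfrak G^{\rm geo}_\sigma$ and $\mathfrak G^{\rm alg}_\sigma$ have the
following properties.
\begin{itemize}
\item[(a)] If $z\in Z(G)$ has order $N$, the restriction of the class to
$\langle z\rangle$ has order at most two. It vanishes if and only if
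$Nk(p_z,p_z)\in2\Z$.
\item[(b)] For $\sigma=1$ one has
$\Gamma_1=Z(G)\rtimes_\tau\langle\Omega_1\rangle$, and
$\chi_{\zeta\Omega_1}(z)=b(z,z)\,b(z,\zeta)$ whenever $z^2=1$.
\item[(c)] For $\sigma$ of order two one has
$\Gamma_\sigma=Z(G)\rtimes_\tau\langle\Omega\rangle$ for an odd involution
$\Omega$ with $\chi_\Omega=1$.
\end{itemize}
\end{proposition}

\subsection{The Geometric Computation}

(a) Inversion changes the sign of the class and acts trivially on the third
cohomology of a cyclic group. So the class has order at most two. It vanishes if
and only if $G/\langle z\rangle$ carries a gerbe of curvature $H$, and the
condition for this is the stated one \cite{FGK,GR}.

For (b) and (c), fix a Jandl structure over an involution $\Omega$. A map
$S^2\to G$ that intertwines the antipodal map with $\Omega$ has a holonomy
\cite{SSW,GSW2}. Under a homotopy $\Psi$ through such maps, the holonomy changes
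by the exponentiated flux through a fundamental domain:
\begin{equation}\label{homotopy}
\Hol(\Psi_1)=\Hol(\Psi_0)\,
\exp\Big(\frac{\im}{2}\int_{[0,1]\times S^2}\Psi^*H\Big).
\end{equation}
The holonomy of the constant map at a fixed point $g$ is a sign $\sgn(g)$, the
type of the orientifold plane through $g$. It is locally constant on the fixed
set, and opposite for the two Jandl structures. Hence
$\chi_\Omega(z)=\sgn(zg)/\sgn(g)$ for any fixed point $g$.

For a root $\alpha$, let $j_\alpha:\mathbb R^3=\mathfrak{su}(2)\to\mathfrak g$
be the root homomorphism, scaled to send the third unit vector to $\alpha^\vee$.
The pullback of $H$ to $SU(2)$ has level
$k_\alpha=k(\alpha^\vee,\alpha^\vee)/2$.

(b) The points $g_p=\exp(p/2)$ with $p\in p_\zeta+Q^\vee$ are fixed by
$\Omega_\zeta$. If $(\alpha,p)$ is odd, then $g_p$ and $g_{p+\alpha^\vee}$ are
conjugate, so they lie on the same orientifold plane. If $(\alpha,p)$ is even,
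then $g_p$ commutes with the image of $j_\alpha$. In that case
$\Psi_t(x)=g_p\exp(tj_\alpha(x)/2)$ is an equivariant homotopy from $g_p$ to
$g_{p+\alpha^\vee}$, of flux $\pm2\pi k_\alpha$. In both cases
\[
\sgn(g_{p+\alpha^\vee})/\sgn(g_p)=(-1)^{k_\alpha((\alpha,p)+1)}.
\]
Thus $\sgn(g_p)$ is a constant multiple of $\e^{\pi\im k(p,p)/2}$. Comparing $p$
with $p+2p_z$ gives the formula in (b).

(c) Let $n$ represent $w_0$ in the principal $SU(2)$ subgroup fixed by $\sigma$.
Then $n^2$ is central, and $\Omega(g)=n^2\sigma(g)^{-1}$ is an involution with
$\Omega(\exp(x)n)=\exp(\tau x)n$ for $x$ in the Cartan subalgebra. If $\tau z=z$,
then $\tau p_z=p_z$, so that $\exp(tp_z)n$ is a path of fixed points from $n$ to
$zn$. Hence $\chi_\Omega(z)=1$.

\subsection{The Algebraic Computation}

(a) The class on $Z(G)$ is the associator of the simple currents. In a braided
category, its restriction to a cyclic group of order $N$ has order at most two,
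and it vanishes if and only if the self-braiding of a generator is an $N$-th root
of unity \cite{FRS3}.

Now let $\sigma^2=1$. In $\cM_\sigma$, the space $B(V_\lambda,V_\mu)$ vanishes
unless $\mu=\tau\lambda$, and is then spanned by a non-degenerate pairing. By
Lemma \ref{lem:forms}(a), any odd automorphism $D$ acts on $Z(G)$ by $\tau$. For
$V=V_\lambda$ with $\tau\lambda=\lambda$, let $K(V)$ be the eigenvalue of $D_*$
on $B(V,V)$. If $D$ is an involution, Lemma \ref{lem:forms}(c) says that
\begin{equation}\label{chiK}
\chi_D(z)=K(J_z).
\end{equation}

(b) The identity is a reversion of the algebra $\one$. It defines an orientifold
$D_1$ of $\cC$ with $D_1V\cong V^*$. Evaluating bulk fields at $m=\one$, we find
$K(J_z)=t_{J_z,J_z}=b(z,z)^{-1}$. By Lemma \ref{lem:action}(c), replacing $D_1$
by $\alpha^-(J_\zeta)D_1$ multiplies this by $b(z,\zeta)$. For $z^2=1$ both
factors are signs, and (b) follows.

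(c) By Lemma \ref{lem:action}(b), and because products of non-degenerate
pairings are non-degenerate,
\begin{equation}\label{mult}
K(V'')=K(V)K(V')
\end{equation}
whenever $V,V',V''$ are fixed by $\tau$ and $V''$ occurs exactly once in
$V\otimes V'$. In particular, $K(V_{kp})=K(V_p)^k$ for a minuscule weight $p$
fixed by $\tau$. There are two cases.

Suppose first that $G$ is $SU(N)$, $E_6$, or $Spin(2r)$ with $r$ odd. Then
$\tau=1$ and $Z(G)$ is cyclic. Let $V$ be the defining, the $27$-dimensional or a
half-spin representation, respectively. Its highest weight is $p_z$ for a
generator $z$. Equation \eqref{mult} shows that $K(V)^{|Z(G)|}=1$. For $SU(N)$
one uses the exterior powers of $V$, and for $E_6$ the summand $V^*$ of
$V\otimes V$. For $Spin(2r)$ one uses that $V\otimes V$ contains the vector
representation once. The center acts faithfully on $V$, so by Lemma
\ref{lem:action}(c) we may compose $D$ with a simple current to achieve
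$K(V)=1$. Then $D\circ D$ acts trivially on $B(V,V)$, and by faithfulness it is
isomorphic to the identity. By \eqref{chiK}, $\chi_D(z)=K(V)^k=1$.

In the remaining case $G=Spin(2r)$ with $r$ even. Here $\tau$ exchanges the two
half-spin representations $S_\pm$ and fixes the vector representation $V$ (for
$r=4$, up to triality). Every element of $Z(G)^\tau$ has the form $z\tau(z)$, so
$D$ can be chosen to be an involution. Take $0\ne\phi\in B(S_+,S_-)$ and put
$\psi=\phi\,(D_*\phi)$. By Lemma \ref{lem:action} and \eqref{comm},
\[
D_*\psi=(D_*\phi)\,\phi=\psi\circ(c\otimes c^{-1}),\qquad c=c_{S_-,S_+}.
\]
The object $V$ occurs once in $S_-\otimes S_+$. If $f$ is its inclusion, then
$\psi\circ(cf\otimes f)$ is a non-zero element of $B(V,V)$, and $D_*$ sends it to
$D_*\psi\circ(f\otimes cf)=\psi\circ(cf\otimes f)$. So $K(V)=1$, and
$\chi_D=1$ by \eqref{chiK} and \eqref{mult}.

This completes the proofs of Proposition \ref{prop:inv}, of Theorem
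\ref{thm:obstr} and of Theorem \ref{main}(a).

\section{Branes and Chan-Paton Signs}
\label{sec:branes}

In this section $\sigma=1$. By descent of gerbe modules \cite{Gaw,GSW2}, the
symmetric branes on $G/Z$ are the $Z$-equivariant objects of $\Br(G,\cG_k)$.
Likewise, the quotient theory consists of the $Z$-equivariant objects of $\cC$.
Theorem \ref{main}(b) is thus a consequence of

\begin{theorem}\label{thm:branes}
The equivalence $\mathfrak G^{\rm geo}_1\simeq\mathfrak G^{\rm alg}_1$ can be
chosen so that $\mathcal E_\lambda\mapsto V_\lambda$ extends to an equivariant
equivalence $\Br(G,\cG_k)\simeq\cC$.
\end{theorem}

The group $\Gamma_1$ permutes the simple objects of the two categories in the
same way. Fix $\zeta$, put $p=p_\zeta$, and let $L$ be the centralizer of $p$.
Let $w_L$ be the longest element of its Weyl group. Then $\Omega_\zeta$ sends the
label $\lambda$ to $kp-w_L\lambda$, so it fixes $\lambda$ if and only if
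\begin{equation}\label{fixed}
\lambda+w_L\lambda=kp .
\end{equation}
Choose a splitting over $\Omega_\zeta$, and let $D$ be the resulting duality. For
a fixed simple object $m$, an isomorphism $m\to Dm$ equals its transpose up to a
sign $\nu(\lambda)$. This is the \emph{Chan-Paton sign}. Write $w_L$ as a product
of reflections in strongly orthogonal roots $\beta_1,\dots,\beta_a$ of $L$, and
put $n_i=(\lambda,\beta_i^\vee)$.

\begin{proposition}\label{prop:CP}
In both categories, $\nu(\lambda)=\nu_0\,(-1)^{n_1+\dots+n_a}$ with a sign
$\nu_0$ that does not depend on $\lambda$.
\end{proposition}

\begin{proof}
We begin with the gerbe. By \eqref{fixed}, $w_L$ negates $\lambda-kp/2$. Hence
$\lambda/k=p/2+\sum_it_i\beta_i^\vee$ with $t_i=n_i/2k_{\beta_i}$. Define a map of
the unit ball $B\subset\mathbb R^3$ to $G$ by
\[
\Psi(x)=\exp(p/2)\prod_i\exp\big(t_i\,j_{\beta_i}(x)\big).
\]
All factors commute. So $\Psi(-x)=\Omega_\zeta\Psi(x)$, and
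$\Psi(\partial B)\subset C_\lambda$.

We compute the holonomy of $\Psi|_{\partial B}$ in two ways. The module
$\mathcal E_\lambda$ trivializes the gerbe over $C_\lambda$. As explained in
\cite{GSW2}, it turns the Jandl structure into an equivariant line bundle, which
here is flat. Since $C_\lambda$ is simply connected, this is the trivial bundle,
with the involution acting by $\nu(\lambda)$. By its definition, the holonomy
then equals $\nu(\lambda)\exp(\frac\im2\int_{\partial B}\Psi^*\omega_{C_\lambda})$.
Comparing with \eqref{homotopy}, we get
\[
\nu(\lambda)=\sgn(\exp(p/2))\,
\exp\frac\im2\Big(\int_B\Psi^*H-\int_{\partial B}\Psi^*\omega_{C_\lambda}\Big).
\]
Both pullbacks are sums of contributions from the mutually orthogonal copies of
$SU(2)$. Up to a common sign, the $i$-th copy contributes
$k_{\beta_i}(4\pi t_i-\sin4\pi t_i)$ to the first integral and
$-k_{\beta_i}\sin4\pi t_i$ to the second. The difference is $2\pi n_i$, which
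proves the formula.

In $\cC$ we have $D\one=J_\zeta$. Apply Lemma \ref{lem:forms}(b) with $m=n=\one$
and $X=Y=V_\lambda$. It shows that $\nu(\lambda)$ is a constant multiple of the
eigenvalue of $c^{-1}\theta_{V_\lambda}^{-1}$ on the line
$\Hom(V_\lambda\otimes V_\lambda,V_{kp})$.

Consider the corresponding representations of $G$. Let $W\subset V_\lambda$ be
the $L$-module generated by the highest weight vector $v$. The weight
$2\lambda-kp=\lambda-w_L\lambda$ is a sum of roots of $L$. So the highest weight
vectors of weight $kp$ in $V_\lambda\otimes V_\lambda$ are the vectors of
$W\otimes W$ invariant under the semisimple part of $L$, and by \eqref{fixed}
they form a line. The product $\dot w$ of the standard representatives of the
reflections in the $\beta_i$ sends $v$ to a lowest weight vector of $W$, and
$\dot w^2v=(-1)^{\sum n_i}v$. Therefore the flip acts on this line by
$(-1)^{\sum n_i}$.

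On a component of classical multiplicity one, the braiding acts by the classical
sign times $\e^{\pi\im(h_{kp}-2h_\lambda)}$. This holds for generic $q$, and it
specializes because the dimensions of morphism spaces between tilting modules do
not jump. The eigenvalue in question is thus
$(-1)^{\sum n_i}\e^{-\pi\im h_{kp}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branes}]
Start with any equivalence from Theorem \ref{thm:obstr} that matches the
elements $\Omega_1$. An action of $\mathfrak G_1$ on a semisimple category, with
scalars acting as scalars, is classified by the permutation of the simple objects
and by a splitting over the stabilizer of one object in each orbit. So our two
actions differ by classes $\delta_\lambda\in H^2(\Gamma_\lambda,\Ce)$, where
$\Gamma_\lambda$ is the stabilizer of $\lambda$.

By Proposition \ref{prop:CP}, the restriction of $\delta_\lambda$ to an odd
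involution $\Omega\in\Gamma_\lambda$ is a sign $r(\Omega)$ independent of
$\lambda$. Put $r(\Omega)=1$ if $\Omega$ fixes no label. The function $r$ is
constant on conjugacy classes, so it is a function on the odd part of
$\Gamma_1/Z(G)^2$. This is an affine space of dimension at most two over
$\mathbb F_2$, on which every function is the restriction of a quadratic form on
$\Gamma_1/Z(G)^2$. Hence some class in $H^2(\Gamma_1,\Ce)$ restricts to
$r(\Omega)$ on each $\Omega$. We twist the equivalence by this class, and may
assume that $r=1$.

We claim that now every $\delta_\lambda$ vanishes. Suppose that $\Gamma_\lambda$
contains an odd element, and consider the extension of $\Gamma_\lambda$ by
$\C^\times$ defined by $\delta_\lambda$. All its odd elements have square one,
because $r=1$. So conjugation by any of them inverts the whole even part. The
even part is then abelian, so it splits over $\C^\times$, and any complement is
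stable under inversion. Thus $\delta_\lambda=0$. If $\Gamma_\lambda$ has no odd
element, then $\lambda\ne\lambda^*$. In that case $Z(G)$ is cyclic and
$H^2(\Gamma_\lambda,\C^\times)=0$.
\end{proof}

\section{Rigidity of Tensor Functors}
\label{sec:rigid}

We turn to Theorem \ref{main}(c). Let $Q_+$ be the monoid of dominant weights in
the root lattice, and let $\cC_0\subset\cC$ be spanned by the $V_\lambda$ with
$\lambda\in Q_+$. In this section we show that two tensor functors on $\cC_0$
are isomorphic as soon as they agree on a set of objects that does not depend on
the level.

\begin{theorem}\label{thm:rigid}
There is a number $N=N(G)$ with the following property. Let $k\ge N$, and let
$\sa^\pm$ be tensor functors from $\cC_0$ to a fusion category. Suppose that the
objects $\sa^+V_\lambda$ with $\ell(\lambda)\le N$ are simple and pairwise
non-isomorphic. Suppose also that for these weights there are isomorphisms
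$u_\lambda:\sa^+V_\lambda\to\sa^-V_\lambda$ with
$(u_\mu\otimes u_\lambda)\,\sa^+(c)=\sa^-(c)\,(u_\lambda\otimes u_\mu)$. Then
$\sa^+\cong\sa^-$ as tensor functors.
\end{theorem}

A \emph{marking} of an object $Y$ is an isomorphism $u:\sa^+Y\to\sa^-Y$. Sums,
tensor products and duals of marked objects are marked. A morphism $f$ between
marked objects is \emph{good} if $\sa^-(f)u=u\,\sa^+(f)$. Good morphisms are
closed under linear combinations, composition, tensor products and duals. Their
kernels and cokernels inherit markings, since $\sa^\pm$ are exact. We have to
mark the simple objects so that all morphisms $V_\nu\to V_\mu\otimes V_\lambda$
are good.

\subsection{Expectation Values}

For $\lambda\in P_k$, the $U_q(\mathfrak g)$-module $V_\lambda$ is both a Weyl
module and a dual Weyl module. Let $v_\lambda$ be its highest weight vector and
$v_\lambda^*$ the dual covector. Following \cite{EV}, the \emph{expectation
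value} of a module map $f:V_\nu\to V_\mu\otimes V_\lambda$ is
$\langle f\rangle=(v_\mu^*\otimes1)f(v_\nu)$. Under the positive part of the
quantum group, $V_\mu^*$ is generated by $v_\mu^*$ subject to
$E_i^{(j)}v_\mu^*=0$ for $j>\mu_i$, where the $\mu_i$ are the Dynkin labels
\cite{APW}. Hence the expectation value is an isomorphism
\begin{equation}\label{expect}
\Hom_{U_q}(V_\nu,V_\mu\otimes V_\lambda)\cong
\{y\in V_\lambda[\nu-\mu]\mid E_i^{(j)}y=0\text{ for }j>\mu_i\}.
\end{equation}
The morphism space in $\cC$ is a quotient of the left-hand side. The two are
equal if $\ell(\lambda+\mu)\le k$.

For $\lambda+\mu\in P_k$, let
$\inc_{\lambda,\mu}:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ and
$\pr_{\lambda,\mu}:V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ be the maps that
preserve the highest weight vectors. Both families are associative. If
$\eta+\mu$ and $\eta+\nu$ lie in $P_k$, the \emph{shift} of $f$ by $\eta$ is
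\[
S_\eta f:=(\pr_{\eta,\mu}\otimes1)(1\otimes f)\,\inc_{\eta,\nu}:
V_{\eta+\nu}\to V_{\eta+\mu}\otimes V_\lambda .
\]
It satisfies $\langle S_\eta f\rangle=\langle f\rangle$.

\subsection{Small Weights}

The next lemma is a truncated version, for the root lattice, of the argument of
\cite{NT}. All highest weights in the rest of this section lie in $Q_+$.

\begin{lemma}\label{lem:small}
For every $n$ there is an $N$ such that, under the hypotheses of Theorem
\ref{thm:rigid}, the $V_\lambda$ with $\ell(\lambda)\le n$ can be marked so that
all morphisms $V_\nu\to V_\mu\otimes V_\lambda$ with $\ell(\lambda+\mu)\le n$ are
good.
\end{lemma}

\begin{proof}
Start with the markings $u_\lambda$. On tensor products whose highest weight has
$\ell\le N$, the functor $\sa^+$ is fully faithful. So
$\sa^+(\Theta f)=u^{-1}\sa^-(f)u$ defines a linear automorphism $\Theta$ of their
morphism spaces. It respects composition and tensor products, and it fixes the
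braiding. The good morphisms are its fixed points.

We have $\Theta\pr_{\lambda,\mu}=a(\lambda,\mu)\pr_{\lambda,\mu}$, where $a$ is
symmetric and satisfies the cocycle identity as far as it is defined. A symmetric
cocycle on all of $Q_+$, with values in any abelian group, is a coboundary.
Indeed, the group completion of the extension it defines is an abelian extension
of the free abelian group $Q$. Apply this to the universal symmetric cocycle. Any
finite set of the resulting coboundary equations follows from finitely many
symmetry and cocycle identities. Therefore, given $N'$, we may take $N$ so large
that $a$ is a coboundary in the range $\ell\le N'$. After rescaling the markings,
all maps $\pr$ in that range are good. So are the maps $\inc$, since
$\pr\circ\inc=1$. Hence $\Theta$ commutes with shifts. All weights used below are
bounded in terms of $n$, and we take $N'$ larger than this bound.

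Let $\ell(\lambda)\le n$. Fix $\mu_0$ with labels so large that every weight
vector $y\in V_\lambda[\beta]$ is the expectation value of a map
$f_y:V_{\mu_0+\beta}\to V_{\mu_0}\otimes V_\lambda$. Define a linear operator $g$
on $V_\lambda$ by $gy=\langle\Theta f_y\rangle$. Any
$f:V_{\mu+\beta}\to V_\mu\otimes V_\lambda$ satisfies
$S_{\mu_0}f=S_\mu f_{\langle f\rangle}$, and therefore
\begin{equation}\label{g}
\langle\Theta f\rangle=g\langle f\rangle .
\end{equation}
Next fix a regular weight $\eta$ and a weight $\nu_0$ with large labels. By
\eqref{expect}, the maps $V_{\eta+\nu_0-\alpha_i}\to V_\eta\otimes V_{\nu_0}$ form
a line, spanned by a map $x_i$ with $\langle x_i\rangle=F_iv_{\nu_0}$. Write
$\Theta x_i=\xi_ix_i$. For $f:V_{\nu_0}\to V_{\nu_0-\beta}\otimes V_\lambda$ we
find
\[
\big\langle(\pr_{\eta,\nu_0-\beta}\otimes1)(1\otimes f)\,x_i\big\rangle
=(v^*_{\nu_0-\beta}\otimes1)\,F_i\,f(v_{\nu_0})=q^{e}F_i\langle f\rangle,
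\]
with an exponent $e$ independent of $f$. Applying $\Theta$ and using \eqref{g},
we obtain $gF_i=\xi_iF_ig$. Moreover $gv_\lambda=v_\lambda$, because the maps
$\inc$ are good. For $k$ large the $F_i$ generate $V_\lambda$ from $v_\lambda$. So
$g$ acts on $V_\lambda[\beta]$ by $\xi(\lambda-\beta)$, where $\xi$ is the
character of $Q$ with $\xi(\alpha_i)=\xi_i$. By \eqref{g}, $\Theta$ multiplies
every map $V_\nu\to V_\mu\otimes V_\lambda$ by $\xi(\lambda)\xi(\mu)/\xi(\nu)$.
One more rescaling of the markings removes this factor.
\end{proof}

\subsection{Extension to the Whole Alcove}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\Sigma$ be a finite set of non-zero generators of $Q_+$, stable under $*$.
Choose $j_0$ such that, for all $\lambda\in\Sigma$, the labels of the weights of
$V_\lambda$ are at least $-j_0$, and $E_i^{(j)}V_\lambda=0$ for $j>j_0$. Call
$\mu$ \emph{long} if $\mu=\eta+\mu'$ with $\eta\in\Sigma$, $\mu'\in Q_+$, and
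$\mu'_i\ge j_0$ whenever $\eta_i\ne0$. A sum of sufficiently many generators
repeats one of them $j_0+1$ times, so all but finitely many weights are long. For
$\lambda\in\Sigma$, the conditions in \eqref{expect} are then the same for $\mu$
and $\mu'$. Moreover, if $\nu$ is dominant and $\nu-\mu$ is a weight of
$V_\lambda$, then $\nu-\eta$ is dominant. Consequently,
\begin{equation}\label{shift}
\text{every morphism }V_\nu\to V_\mu\otimes V_\lambda\text{ in }\cC
\text{ equals }S_\eta f\text{ for some }
f:V_{\nu-\eta}\to V_{\mu'}\otimes V_\lambda .
\end{equation}

Choose $n$ so that $\ell(\mu+\lambda)\le n$ whenever $\lambda\in\Sigma$ and $\mu$
is either in $\Sigma$ or not long. A finitely generated commutative monoid is
finitely presented \cite{Redei}. So we may also assume that any two words in
$\Sigma$ with the same sum are connected by moves of the following kind: a
consecutive subword whose sum has $\ell\le n$ is replaced by another word with
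the same sum. Apply Lemma \ref{lem:small} with this $n$. For a word
$\mathbf w$, let $V_{\mathbf w}$ be the corresponding marked tensor product. If
its sum $\mu$ lies in $P_k$, we have maps
$\pr_{\mathbf w}:V_{\mathbf w}\to V_\mu$ and
$\inc_{\mathbf w}:V_\mu\to V_{\mathbf w}$.

\emph{Step 1: each $V_\mu$ has a marking for which all $\pr_{\mathbf w}$ are
good.} It suffices to treat one word for each $\mu$. Indeed, if two words differ
by a move, their projections are obtained from one and the same morphism by
composing with good epimorphisms. We use induction on $\ell$, the case
$\ell\le n$ being known. Let $\mu+\lambda\in P_k$ with $\lambda\in\Sigma$ and
$\ell(\mu+\lambda)>n$. Then $\mu=\eta+\mu'$ is long. The kernel of
$\pr_{\mu,\lambda}$ is the sum of the images of the maps
$V_\nu\to V_\mu\otimes V_\lambda$ with $\nu\ne\mu+\lambda$. By \eqref{shift}, it is
contained in the image of
\[
\pr_{\eta,\mu'}\otimes1:\ V_\eta\otimes\ker\pr_{\mu',\lambda}
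\longrightarrow V_\mu\otimes V_\lambda .
\]
By associativity it equals this image. The displayed map is good by induction. So
its cokernel $V_{\mu+\lambda}$ inherits a marking for which $\pr_{\mu,\lambda}$ is
good.

\emph{Step 2: the maps $\inc$ are good.} Up to a scalar, $\inc_{\mathbf w}$ is
dual to the projection of the dual word. The identifications
$V_\lambda^*\cong V_{\lambda^*}$ for $\lambda\in\Sigma$ are good by Lemma
\ref{lem:small}. So $\inc_{\mathbf w}$ is good for some marking of $V_\mu$. Since
$\pr_{\mathbf w}\inc_{\mathbf w}=1$, this is the marking of Step 1. It follows
that all $\pr_{\lambda,\mu}$ and $\inc_{\lambda,\mu}$ are good, and that shifts of
good morphisms are good.

\emph{Step 3.} By \eqref{shift} and induction on $\ell(\mu)$, all morphisms
$V_\nu\to V_\mu\otimes V_\lambda$ with $\lambda\in\Sigma$ are good. Hence, for every
word $\mathbf w$, there is a good isomorphism from a sum of marked simple objects
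to $V_{\mathbf w}$. So all morphisms $V_\nu\to V_{\mathbf w}$ are good. An
arbitrary $V_\mu\otimes V_\lambda$ is a retract of some $V_{\mathbf w}$ by good
maps, which finishes the proof.
\end{proof}

\section{Completeness at Large Level}
\label{sec:complete}

It remains to verify the two conditions of Lemma \ref{lem:quot} in $\Alg_k$. In
this section, bounds do not depend on $k$ or on the theory.

\subsection{Bulk Fields of Small Weight}

We use the following known facts about the matrix
$\sZ_{\lambda\mu}=\dim\Hom(\alpha^+V_\lambda,\alpha^-V_\mu)$ of a theory
\cite{BEK,Ostrik,FRS1}. It commutes with the modular matrix $S$, and it is
multiplicative under the relative tensor product of module categories. The objects
$\bigoplus_\nu\sZ_{\nu0}V_\nu$ and $\bigoplus_\nu\sZ_{0\nu}V_\nu$ are connected
\'etale algebras. We also use

\begin{theorem}[\cite{Gannon}]\label{thm:gannon}
For every $G$ and all sufficiently large $k$, each connected \'etale algebra in
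$\cC$ is a direct sum of distinct simple currents.
\end{theorem}

\begin{lemma}\label{lem:dim}
If $d_\mu$ is bounded, then $V_\mu\cong J_z\otimes V_{\mu_0}$ with $\ell(\mu_0)$
bounded.
\end{lemma}

\begin{proof}
Put $\kappa=k+h^\vee$, and let $e_\alpha\ge1/3$ be the distance from
$(\mu+\rho,\alpha)$ to $\kappa\Z$. The quantum Weyl formula gives
\[
d_\mu=\prod_{\alpha>0}\frac{\sin(\pi(\mu+\rho,\alpha)/\kappa)}
{\sin(\pi(\rho,\alpha)/\kappa)}
\ \ge\ \prod_{\alpha>0}\frac{2e_\alpha}{\pi(\rho,\alpha)} .
\]
So all $e_\alpha$ are bounded. Then $\mu+\rho$ is at bounded distance from
$\kappa$ times a coweight. For large $k$ this coweight must lie in the closed
alcove, so it is some $p_z$.
\end{proof}

\begin{lemma}\label{lem:type}
Fix $N$. For large $k$, the objects $\alpha^+V_\lambda$ with $\ell(\lambda)\le N$
are simple and pairwise non-isomorphic in every theory. Moreover, each theory
has a diagram automorphism $\sigma$ such that
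$\alpha^+V_\lambda\cong\alpha^-V_{\sigma\lambda}$ for all $\lambda\in Q_+$ with
$\ell(\lambda)\le N$.
\end{lemma}

\begin{proof}
We have
\[
\dim\Hom(\alpha^+V_\lambda,\alpha^+V_\mu)
=\sum_\nu\sZ_{\nu0}\dim\Hom(V_\nu,V_\mu^*\otimes V_\lambda).
\]
By Theorem \ref{thm:gannon} only simple currents contribute, and the non-trivial
ones have $\ell=k$. This proves the first claim, and the same holds for
$\alpha^-$.

Let $A=V_\lambda$ be the adjoint object. It has trivial monodromy with the simple
currents. So $(\sZ S)_{\lambda0}=(S\sZ)_{\lambda0}$ reads
\[
\sum_\mu\sZ_{\lambda\mu}d_\mu=d_\lambda\sum_\nu\sZ_{\nu0}.
\]
The right-hand side is positive and at most $|Z(G)|\dim G$. Hence $\alpha^+A$ is
a summand of some $\alpha^-V_\mu$ with $d_\mu$ bounded. Since $A$ is a summand of
$A\otimes A^*$, Lemma \ref{lem:dim} shows that $\alpha^+A$ is a summand of
$\alpha^-(V_{\mu_0}\otimes V_{\mu_0}^*)$ with $\mu_0$ bounded.

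Each $V_\lambda$ with $\lambda\in Q_+$ occurs in a tensor power of $A$. So for
fixed $\lambda$ and large $k$ we have
$\alpha^+V_\lambda\cong\alpha^-V_{\pi(\lambda)}$, where $\pi(\lambda)\in Q_+$ is
bounded in terms of $\lambda$. The same holds with $\alpha^+$ and $\alpha^-$
exchanged.

Suppose that the second claim fails for a sequence of theories with
$k\to\infty$. After passing to a diagonal subsequence, every $\pi(\lambda)$ is
eventually constant. The limit is a bijection of $Q_+$ that preserves the
classical tensor product multiplicities. Every automorphism of the representation
semiring of a compact connected Lie group comes from an automorphism of the group
\cite{McMullen,KLV}. Applied to $G/Z(G)$, this shows that the limit is a diagram
automorphism, which is a contradiction.
\end{proof}

\subsection{Point-like Branes}

Call a simple object $m$ of a theory \emph{point-like} if $[m,m]$ is a sum of
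simple currents. Then $[m,m]=\bigoplus_{z\in Z}J_z$, where $Z$ is the stabilizer
of $m$. The theory is the category of modules over this algebra \cite{Ostrik}.

\begin{proposition}\label{prop:point}
If the restrictions of $\alpha^+$ and $\alpha^-$ to $\cC_0$ are isomorphic as
tensor functors, then the theory has a point-like object.
\end{proposition}

\begin{proof}
Let $u_{X,m}\in\End(X\otimes m)$ be the components of the isomorphism, and put
$r_{X,m}=(\theta_X^{-1}\otimes1)u_{X,m}$. These maps are natural in $X\in\cC_0$
and in $m$. Since $u_X$ is a morphism of module functors and $u$ is
multiplicative,
\begin{align}
r_{X,Y\otimes m}&=c_1(1\otimes r_{X,m})c_1&&\text{for }Y\in\cC,\label{r1}\\
r_{X\otimes X',m}&=c_1^{-1}(1\otimes r_{X,m})c_1(1\otimes r_{X',m})
&&\text{for }X'\in\cC_0.\label{r2}
\end{align}
These are the rules for a strand $X$ that winds once around a pole labelled $m$.
Let $\tr_X$ be the partial trace over a leftmost factor $X$. Define a natural
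endomorphism
\[
\Pi_m:=\sum_Xd_X\tr_X(r_{X,m}),
\]
where $X$ runs over the simple objects of $\cC_0$.

We evaluate $\sum_Xd_X\tr_X(r_{X\otimes X',m})$ in two ways. By \eqref{r2} it is
$(1\otimes\Pi_m)r_{X',m}$. Alternatively, decompose $X\otimes X'$ into simple
objects, use naturality, and sum over $X$ first. This is the usual handle slide,
and it gives $1\otimes\Pi_m$. Hence $r_{X',m'}=1$ for all $X'\in\cC_0$ and every
subobject $m'$ of the image of $\Pi_m$.

Next let $Y$ run over the simple objects of $\cC$. By \eqref{r1}, in
$\sum_Yd_Y\tr_Y(\Pi_{Y\otimes m})$ the loop $Y$ encircles the strand $X$. Since
$\cC$ is modular, only $X=\one$ survives, and the sum is
$(\sum_Yd_Y^2)\,1_m$. So $\Pi$ is not identically zero.

We conclude that there is a simple object $m$ with $r_{X,m}=1$ for all
$X\in\cC_0$. Put $Y=[m,m]$, with evaluation $\mathrm{ev}:Y\otimes m\to m$.
Naturality and \eqref{r1} give
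$(1\otimes\mathrm{ev})(c_{Y,X}c_{X,Y}\otimes1)=1\otimes\mathrm{ev}$. Under the
adjunction $\Hom(W\otimes m,X\otimes m)=\Hom(W,X\otimes Y)$ this says that
$c_{Y,X}c_{X,Y}=1$. The centralizer of $\cC_0$ has dimension
$\dim\cC/\dim\cC_0=|Z(G)|$ \cite{Mueger}, so it is spanned by the simple
currents. Thus $m$ is point-like.
\end{proof}

\begin{lemma}\label{lem:unique}
For large $k$, any two point-like objects $m,n$ of a theory satisfy
$n\cong J_z\otimes m$ for some $z$.
\end{lemma}

\begin{proof}
We have $(\dim[m,n])^2=\dim[m,m]\dim[n,n]\le|Z(G)|^2$. By Lemma \ref{lem:dim},
after replacing $m$ by some $J_z\otimes m$, the object $n$ is a summand of
$V_\mu\otimes m$ with $\ell(\mu)$ bounded. For large $k$, $V_\mu^*\otimes V_\mu$
contains no non-trivial simple current. So $V_\mu\otimes m$ is simple, and it
equals $n$. Then $[n,n]$ contains $V_\mu\otimes V_\mu^*$, and with it
$V_{\mu+\mu^*}$. This is a simple current only if $\mu=0$.
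\end{proof}

\subsection{Existence and Uniqueness of Coverings}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $N$ as in Theorem \ref{thm:rigid}, and large enough that distinct diagram
automorphisms differ on some $\lambda\in Q_+$ with $\ell(\lambda)\le N$. Call such
weights small. Let $k$ be large, let $\cM$ be a theory, and let $\sigma$ be given
by Lemma \ref{lem:type}.

The category $\cN=\Fun_\cC(\cM_\sigma,\cM)$ is an indecomposable module category
over $\End_\cC(\cM_\sigma)\simeq\cC$. It is the relative tensor product of $\cM$
with the inverse of $\cM_\sigma$ \cite{ENO}. Since $\sZ$ is multiplicative, in
$\cN$ we have $\alpha^+V_\lambda\cong\alpha^-V_\lambda$ for all small $\lambda$.

Such isomorphisms $u,u'$ always commute with the braiding. To see this, write
$u_2$ and $u_2'$ for their action on the factor next to $m$. The action of $u$ on
the first factor is $c_1u_2c_1$. By naturality,
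$u\otimes u'=u_2'c_1u_2c_1$ and $u'\otimes u=c_1u_2'c_1u_2$, so that
$(u'\otimes u)c_1=c_1(u\otimes u')$.

Theorem \ref{thm:rigid} and Proposition \ref{prop:point} therefore provide a
point-like object of $\cN$. This is a module functor $\Phi:\cM_\sigma\to\cM$ whose
monad is $\bigoplus_{z\in Z}\alpha^-(J_z)$. The multiplication of the monad is a
splitting over $Z$. Since $\cM$ is indecomposable, it is the category of modules
over the monad. So $\Phi$ is a covering.

Let $\Phi':\cM_{\sigma'}\to\cM$ be another covering. After composing with an odd
1-morphism of $\mathfrak G^{\rm alg}$ if necessary, we may assume that it is even.
It is simple and its monad is a sum of invertible functors, so it is a point-like
object of $\Fun_\cC(\cM_{\sigma'},\cM)$. In a theory with a point-like object,
$\alpha^+$ and $\alpha^-$ agree on $\cC_0$, because $\cC_0$ centralizes the simple
currents. By multiplicativity again,
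$\alpha^+V_\lambda\cong\alpha^-V_{\sigma'\lambda}$ in $\cM$ for all small
$\lambda$. Hence $\sigma'=\sigma$. By Lemma \ref{lem:unique}, $\Phi$ and $\Phi'$
differ by some $\alpha^-(J_z)$. Both conditions of Lemma \ref{lem:quot} hold, and
$\qq$ is an equivalence.
\end{proof}

By descent \cite{GSW2}, both sides of Corollary \ref{cor} are now parameterized
by the triples $(\sigma,\Gamma,s)$ up to conjugation, where
$\Gamma\subset\Gamma_\sigma$ contains odd elements and $s$ is a splitting over
$\Gamma$.

\begin{example}
Let $k$ be large. For $G_2$, $F_4$ and $E_8$ there are exactly two algebraic
orientifolds, which differ by the sign of the crosscap. For $SU(2)$ with $k$ even
there are eight, four with target $SU(2)$ and four with target $SO(3)$. For $k$
odd there are three. In that case $SO(3)$ is excluded, and
$\chi_{\Omega_1}(-1)=-1$ identifies the two Jandl structures over the inversion.
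\end{example}

\section{Conclusions}

We have compared the description of WZW orientifolds by twisted-equivariant
bundle gerbes with their description by algebras with reversion. The obstruction
class of the gerbe agrees with the class of the 2-group of simple currents and
parities. For the orientifolds based on inversion, the symmetric gerbe modules
agree with the algebraic boundary conditions, Chan-Paton signs included. Neither
statement requires the level to be large. At large level the correspondence is an
equivalence: there are no further theories, no further symmetries commuting with
the currents, and no further orientifolds.

Three points are not settled here. First, we have no explicit value of $k_0(G)$.
The threshold in Theorem \ref{thm:gannon} grows roughly like the cube of the
rank, but Lemmas \ref{lem:small} and \ref{lem:type} rest on finiteness arguments.
Second, for $\sigma\ne1$ we have classified the orientifolds but have not compared
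their branes, which should wrap twisted conjugacy classes. Finally, the functor
$\qq$ was obtained by matching cohomology classes, and it is fixed only up to
twisting by classes in $H^2(\Gamma_\sigma,\Ce)$ that are compatible with Theorem
\ref{thm:branes}. The quantization by transgression to spaces of strings that is
proposed in \cite{GSW2} should single out a preferred choice.

\end{document}
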